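# An exactly extensive statistical theory of complex systems

Claude

*Autonomous unpublished manuscript*

**Abstract**. A generalized multiplication that preserves the probability distributions of the subsystems is constructed. It is proved that any number of finite subsystems can be coupled so that the generalized entropy with a given index $0<J<1$ is exactly additive on every block of consecutive subsystems. For identical subsystems, the coupled state can be chosen translation invariant and ergodic. Exact additivity is impossible for $J>1$.

Probability distributions of the form $p_i\propto[1-(J-1)x_i]^{1/(J-1)}$ have been measured in complex systems such as dusty plasmas [1] and dissipative optical lattices [2]. Chen, Liu, Huang, and Su [3] associated with them the entropy

$$S_J=\frac{1-Z_J}{J(J-1)},\qquad Z_J=\sum_i p_i^J, \tag{1}$$

which is the Tsallis entropy [4] of index $J$ divided by $J$. For $J\neq1$, this entropy is not additive over independent subsystems. An extensive theory based on Eq. (1) therefore needs a rule for composing correlated subsystems, and the rule should remain valid for any number of them.

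For two subsystems $A$ and $B$ with indices $J_1$ and $J_2$, the rule proposed in Ref. [3] is

$$p_{ij}=(p_i^{J_1}p_j+p_ip_j^{J_2}-p_ip_j)^{1/J}, \tag{2}$$

where $J$ is fixed by normalization. It gives the coupled system $C$ an "analogous extensive" entropy,

$$J(J-1)S_J(C)=J_1(J_1-1)S_{J_1}(A)+J_2(J_2-1)S_{J_2}(B). \tag{3}$$

However, Eq. (2) has two defects. First, its bracket can be negative, as it is for $J_1=J_2=3/2$ and five equiprobable states in each subsystem. Second, it does not reproduce the distributions of the subsystems. If $J_1,J_2\ne1$ and $B$ has two equiprobable states, the condition $\sum_jp_{ij}=p_i$ reads $p_i^{J_1}/2+(2^{-J_2}-1/2)p_i=(p_i/2)^J$. By Descartes' rule of signs for real exponents, this equation has at most two positive solutions. The condition thus fails whenever $A$ has three different nonzero probabilities.

Additivity with the correct marginal distributions has been studied in several ways. Tsallis [5] obtained it for two binary subsystems and for the limiting index zero, and left open the case of $N$ general subsystems. Sato and Tsallis [6] examined $N\le3$ binary subsystems. Tsallis, Gell-Mann, and Sato [7] gave a binary model whose distributions at different sizes are marginals of one another, but for $J<1$ it exists only up to a finite size $N_{\max}$. Their other discrete models and the model of Ruseckas [8] are extensive only asymptotically, at special indices, and without this exact consistency. The block entropy of the quantum chains of Ref. [9] is also extensive only asymptotically. Vignat, Plastino, and Plastino [10] found Gaussian vectors with additive total entropy, choosing the covariance anew for each $N$. Recently, Lima and Benetti [11] obtained additivity by postulating a deformed product for the numbers of microstates. None of these works gives, for $0<J<1$ and arbitrary subsystems, one probability distribution whose entropy is exactly additive at all sizes. Such a distribution is constructed below. Additivity is required on all blocks of consecutive subsystems, and symmetry under permutations is not imposed.

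The construction applies to every entropy $S=\sum_ig(p_i)$ with the following two properties:

(i) $g$ is continuous and strictly concave on $[0,1]$, with $g(0)=g(1)=0$;

(ii) $G(t)=e^tg(e^{-t})$ is convex for $t\ge0$.

The representation by $G$ is the one used for group entropies [12]. Equation (1) with $0<J<1$ has $g(x)=(x^J-x)/[J(1-J)]$ and $G(t)=(e^{(1-J)t}-1)/[J(1-J)]$, so it has both properties. So do the Boltzmann-Gibbs entropy, for which $G(t)=t$, and the Kaniadakis entropy [13], for which $G(t)=\sinh(\kappa t)/\kappa$ with $0<\kappa<1$. Throughout, each subsystem has a finite number of states, at least two, and all of them have positive probability.

Let $\alpha=(\alpha_a)$ and $\beta=(\beta_b)$ be positive vectors, each with at least two entries, that have the same sum $m\le1$. A coupling of $\alpha$ and $\beta$ is a nonnegative matrix $\pi$ with row sums $\alpha_a$ and column sums $\beta_b$. Its departure from additivity is measured by

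$$D(\pi)=\sum_{ab}g(\pi_{ab})-\sum_ag(\alpha_a)-\sum_bg(\beta_b)+g(m). \tag{4}$$

For the product coupling $\pi^0_{ab}=\alpha_a\beta_b/m$, put $\tau=\ln(1/m)$, $s_a=\ln(m/\alpha_a)$, and $t_b=\ln(m/\beta_b)$. These numbers are nonnegative. Using $g(x)=xG(\ln(1/x))$ and property (ii), one obtains

$$D(\pi^0)=\sum_{ab}\pi^0_{ab}\,[G(\tau+s_a+t_b)-G(\tau+s_a)-G(\tau+t_b)+G(\tau)]\ge0. \tag{5}$$

On the other hand, sufficiently sparse couplings give the opposite sign. Join row $a$ to column $b$ whenever $\pi_{ab}>0$, and call $\pi$ a forest if the resulting graph has no cycle. Forests are the extreme couplings [14]. Regard Eq. (4) as defined for any nonnegative matrix of total sum at most one, using its own row sums, column sums, and total sum. A nonzero forest has a row or a column with exactly one nonzero entry. By symmetry, suppose that it is row $a$, with entry $x=\pi_{ab}=\alpha_a$. Replacing this entry by zero gives a forest $\pi'$, and

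$$D(\pi)-D(\pi')=[g(m)-g(m-x)]-[g(\beta_b)-g(\beta_b-x)]\le0, \tag{6}$$

because $\beta_b\le m$ and the increments of a concave function decrease. Repeating this step leads to the zero matrix, for which $D=0$. The first step is a strict inequality, because $g$ is strictly concave and every row sum and column sum of the original coupling is less than $m$. Thus,

$$D(\pi)<0\quad\text{for every forest coupling }\pi. \tag{7}$$

A closely related inequality, the subadditivity of the Tsallis entropy on the majorization lattice, was proved by Yadav and Shkel [15].

One forest is easily written down. Divide $[0,m]$ into consecutive intervals of lengths $\alpha_a$, and again into consecutive intervals of lengths $\beta_b$. Let $\pi^1_{ab}$ be the length of the overlap of the $a$th interval of the first division with the $b$th interval of the second. Along $[0,m]$, each successive overlap involves a new row or a new column, so no cycle is formed. A generalized multiplication may now be defined by

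$$\alpha\otimes\beta=(1-t)\pi^1+t\pi^0, \tag{8}$$

where $t$ is the smallest number in $[0,1]$ for which $D(\alpha\otimes\beta)=0$. By Eqs. (5) and (7) and continuity, this number exists and is positive. Hence $\alpha\otimes\beta$ has positive entries and has exactly the marginals $\alpha$ and $\beta$.

Equation (8) can be iterated because it holds for every total weight $m$. Place subsystems $A_k$, with distributions $p^{(k)}$, on the sites $k$ of an infinite chain. Suppose that positive distributions $P$ have been defined on all blocks of at most $n$ consecutive sites, and that summing over either end site gives the distribution of the shorter block. For $n=1$, these are the $p^{(k)}$, and the empty block has probability one. Write a configuration of a block $[k,l]$ of $n+1$ sites as $aub$, where $a$ and $b$ are the states of the end sites and $u$ is the configuration between them. For each $u$, the vectors $\alpha_a=P(au)$ and $\beta_b=P(ub)$ have the same sum $m=P(u)$. Define

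$$P(aub)=(\alpha\otimes\beta)_{ab}. \tag{9}$$

This distribution is positive and has the required marginals, so the induction continues. Summing the equations $D(\alpha\otimes\beta)=0$ over $u$ gives

$$S[k,l]-S[k,l-1]-S[k+1,l]+S[k+1,l-1]=0, \tag{10}$$

where the empty block has entropy $g(1)=0$. Building a joint distribution from conditional couplings of the two end sites is the vine construction of Joe [16] and Bedford and Cooke [17]. Equation (10) is a weighted analog of Cassaigne's formula for the second difference of the number of words in a sequence [18]. Induction on the block length in Eq. (10), together with Kolmogorov's extension theorem, proves the first result.

(I) *For every entropy with properties (i) and (ii) and any distributions $p^{(k)}$, the chain has a state with these one-site distributions in which every finite configuration has positive probability and*

$$S[k,l]=\sum_{r=k}^{l}S(A_r)\qquad\text{for all }k\le l. \tag{11}$$

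*If all the $p^{(k)}$ are equal, the state is translation invariant.*

Since the marginals are preserved, the ordinary expectations of additive observables also satisfy $\langle\sum_rO_r\rangle=\sum_r\langle O_r\rangle$. In particular, the $p^{(k)}$ may be the measured distributions mentioned at the beginning.

The range of $J$ in this result cannot be enlarged, as follows from the known subadditivity of Eq. (1) for $J>1$ [19]. Indeed, any joint distribution satisfies

$$S_J(C)=S_J(A)+\sum_ip_i^JS_J(B|i), \tag{12}$$

where $S_J(B|i)$ is the entropy of $B$ conditioned on state $i$ of $A$. For $J>1$, one has $p_i^J<p_i$, while concavity gives $\sum_ip_iS_J(B|i)\le S_J(B)$. The sum in Eq. (12) is therefore either zero or strictly less than $\sum_ip_iS_J(B|i)$. In both cases it is less than $S_J(B)$, so additivity fails already for two subsystems.

Result (I) also covers $N$ subsystems with different indices $0<J_k<1$. Determine $J$ from

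$$\sum_{k=1}^NZ_J(p^{(k)})=\sum_{k=1}^NZ_{J_k}(p^{(k)}). \tag{13}$$

The left side is continuous and strictly decreasing in $J$, so there is a unique solution, and it lies between the smallest and the largest $J_k$. Applying (I) to $S_J$ and using Eqs. (1) and (13), one obtains

$$J(J-1)S_J(C)=\sum_{k=1}^NJ_k(J_k-1)S_{J_k}(A_k). \tag{14}$$

Thus, Eq. (3) holds for any number of such subsystems, with positive probabilities and the correct marginals. The index $J$ is intensive, since Eq. (13) depends only on the proportions of the different kinds of subsystems.

Translation invariance does not exclude a mixture of different phases, whose probabilities could not be measured on a single sample. It is therefore important to know whether the state can be ergodic. For identical subsystems, call a distribution $P_n$ on words of length $n$ admissible if it is positive and if summing over the first letter gives the same distribution as summing over the last. Write $S(N)$ for the entropy of $N$ consecutive sites, with $S(0)=0$. The following statement will be proved.

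(II) *For every entropy with properties (i) and (ii) and every admissible $P_n$ with $n\geq1$, there is a translation-invariant ergodic state $\mu$ whose $n$-site distribution is $P_n$, in which every finite configuration has positive probability, and for which*

$$S(N)=S(n)+(N-n)[S(n)-S(n-1)]\qquad\text{for all }N\ge n. \tag{15}$$

*In particular, $n=1$ gives $S(N)=NS(1)$ for all $N$, with any prescribed one-site distribution.*

The proof uses the freedom to replace Eq. (8) by other couplings with $D=0$. Let $P_j$ be admissible. For each word $u$ of length $j-1$, choose a coupling $\pi_u$ of $\alpha_a=P_j(au)$ and $\beta_b=P_j(ub)$. This choice defines a Markov chain on words of length $j$, whose only nonzero transition probabilities are among

$$T(au,ub)=\pi_u(a,b)/P_j(au). \tag{16}$$

The distribution $P_j$ is stationary for every choice, so the Markov chain defines a translation-invariant state $\mu_\pi$. When all the $\pi_u$ are product couplings, this state is the usual Markov extension of $P_j$ [20] and is denoted by $\mu_j$. When all the $\pi_u$ are positive, $P_{j+1}(aub)=\pi_u(a,b)$ is admissible, and its Markov extension $\mu_{j+1}$ is exactly $\mu_\pi$.

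Fix an integer $\ell\geq1$ and a number $0<z<1$. For a translation-invariant state $\nu$, let $f_w$ be the indicator that the word $w$ begins at site 1, minus its mean. Let $U$ be the translation operator, and define

$$\Psi(\nu)=(1-z)\sum_{k\ge0}z^k\sum_{1\le|w|\le\ell}\langle f_w\,U^kf_w\rangle_\nu. \tag{17}$$

If $j\ge\ell$, each $f_w$ is a function on words of length $j$ that does not depend on the $\pi_u$. With $\Lambda=\mathrm{diag}(P_j)$, one then has

$$\Psi(\mu_\pi)=(1-z)\sum_{1\le|w|\le\ell}f_w^{\mathsf T}\Lambda(I-zT)^{-1}f_w. \tag{18}$$

The matrix $I-zT$ is invertible because $T$ is stochastic, so Eq. (18) is continuous in the couplings. Now change one coupling by $\pi_u(a,b)\to\pi_u(a,b)+tx_ay_b$, where $\sum_ax_a=\sum_by_b=0$. This changes $T$ by a matrix $t\xi\eta^{\mathsf T}$ of rank one. With $R=(I-zT)^{-1}$, the Sherman-Morrison formula [21] gives

$$(I-zT-zt\xi\eta^{\mathsf T})^{-1}=R+\frac{zt\,R\xi\eta^{\mathsf T}R}{1-zt\,\eta^{\mathsf T}R\xi}. \tag{19}$$

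The denominator equals $\det(I-zT-zt\xi\eta^{\mathsf T})/\det(I-zT)$, so it does not vanish on the interval of $t$ where the coupling remains nonnegative. On this interval, $\Psi$ has the form $c_0+c_1t/(1-c_2t)$ and is therefore monotone. Hence $\Psi$ does not increase in at least one of the two directions. Controlling a resolvent through rank-one changes is an idea familiar from matrix sparsification [22].

Such changes can carry $\pi_u$ from the product coupling to a forest while the other couplings are held fixed. The rows are treated in order. Suppose that the rows before $r$ are finished, that $r$ is not the last row, and that the rows $a\ge r$ are proportional to one another, as they are initially. Take

$$x_a=0\ \ (a<r),\qquad x_r=1,\qquad x_a=-\frac{\alpha_a}{\sum_{a'>r}\alpha_{a'}}\ \ (a>r). \tag{20}$$

Changes with this $x$ keep the rows $a>r$ proportional to one another. Call a column shared if it has positive weight both in row $r$ and in the later rows. If two columns $b$ and $b'$ are shared, take $y_b=1$, $y_{b'}=-1$, and all other entries of $y$ zero. Both signs of $t$ are then allowed. At either end of the allowed interval, at least one of these two columns ceases to be shared, and all other columns are unchanged. Move to an end in a direction in which $\Psi$ does not increase. After finitely many moves, at most one column is shared, and row $r$ is finished.

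Subsequent moves change neither row $r$ nor the total weight of any column in the later rows. In the final matrix, every row therefore shares at most one column with the rows after it. This matrix is a forest, since the earliest row of a cycle would share two columns with later rows. One has thus obtained a continuous path $\pi(s)$, $0\le s\le1$, from $\pi^0$ to a forest, along which $\Psi$ does not increase.

Suppose that $\Psi<\varepsilon$ at the start of this path, and replace the path by $(1-\theta)\pi(s)+\theta\pi^0$ with a small $\theta>0$. All its matrices are positive. By uniform continuity and Eq. (7), $\theta$ can be chosen so that $\Psi<\varepsilon$ along the whole new path and $D<0$ at its end. At its start, $D\geq0$ by Eq. (5). The new path therefore contains a positive coupling with $D=0$ and $\Psi<\varepsilon$. Do this for each $u$ in turn, and sum the equations $D(\pi_u)=0$. It follows that whenever $j\ge\ell$ and $\Psi(\mu_j)<\varepsilon$, the distribution $P_j$ has an admissible extension $P_{j+1}$ with

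$$S(j+1)-2S(j)+S(j-1)=0,\qquad\Psi(\mu_{j+1})<\varepsilon. \tag{21}$$

Starting from $P_n$, the state is now built in stages $\ell=1,2,\ldots$, each of which adds at least one site. At the beginning of stage $\ell$, an admissible $P_j$ with $j\ge\ell$ has been constructed. The transition matrix of $\mu_j$ has a strictly positive $j$th power, so its correlations decay exponentially and $\Psi(\mu_j)\to0$ as $z\to1$. Fix $z=z_\ell$ such that $\Psi(\mu_j)<1/\ell$. Apply Eq. (21) repeatedly, with $\varepsilon=1/\ell$, until a length $j'>j$ is reached for which $\ell z^{j'-\ell+1}<1/\ell$. Then begin the next stage. The resulting consistent distributions define a translation-invariant state $\mu$. It gives positive probability to every finite configuration and satisfies Eq. (15) by Eq. (21).

It remains to verify ergodicity. The states $\mu$ and $\mu_{j'}$ agree on $j'$ consecutive sites, so their terms in Eq. (17) agree for $k\le j'-\ell$. For larger $k$, their inner sums differ by at most $\ell$. Indeed, the subtracted products of means are the same, and for each word length the probabilities that $w$ occurs at both positions sum to a number in $[0,1]$. Hence, with the parameters of stage $\ell$,

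$$\Psi(\mu)\le\Psi(\mu_{j'})+\ell z^{j'-\ell+1}<2/\ell. \tag{22}$$

In the real space $L^2(\mu)$, write $f_w=\bar f_w+h_w$, where $\bar f_w$ is the orthogonal projection onto the translation-invariant functions. The operator $U$ is unitary and preserves this decomposition. With $v=(I-zU)^{-1}h_w$, one has $\langle h_wv\rangle=\|v\|^2-z\langle v\,Uv\rangle\ge0$. Therefore,

$$(1-z)\langle f_w(I-zU)^{-1}f_w\rangle=\|\bar f_w\|^2+(1-z)\langle h_wv\rangle\ge\|\bar f_w\|^2. \tag{23}$$

Equations (22) and (23) give $\sum_{1\le|w|\le\ell}\|\bar f_w\|^2<2/\ell$ for every $\ell$, so that $\bar f_w=0$ for every word $w$. The indicators of words and their translates span a dense subspace of $L^2(\mu)$. Thus every invariant function is constant, and (II) is proved.

Two consequences of (II) may be noted. First, the Boltzmann-Gibbs entropy is at most the Rényi entropy $\ln Z_J/(1-J)$ for $0<J<1$. It therefore grows at most logarithmically with $N$ in the states constructed for $S_J$, although no configuration is forbidden. Second, the same admissible $P_n$ has an ergodic continuation with exactly linear $S_J$ for every $0<J<1$. Positive block statistics up to any fixed length, even those of independent subsystems, thus cannot determine the extensive index.

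Result (II) also leads to exact additivity in higher dimensions. Fix $0<J<1$ and a number of states $W$ with $W^{1-J}\ge2$. The sum $Z_J(p)$ equals $W^{1-J}$ for the uniform distribution and tends to one near a point mass, so some positive distribution has $Z_J(p)=2$. Apply (II) with $n=2$ and $P_2(ab)=p_ap_b$. The values of $Z_J$ for one and two sites are 2 and 4, so Eq. (15) gives $Z_J=2N$ for every $N\ge1$. Take $d$ independent copies $Y^1,\ldots,Y^d$ of this chain, and assign the state $(Y^1_{k_1},\ldots,Y^d_{k_d})$ to the site $(k_1,\ldots,k_d)$ of $\mathbb Z^d$. A configuration of this field on a box with sides $N_1,\ldots,N_d$ is equivalent to $d$ independent words of these lengths. Hence $Z_J=2^dV$, where $V=N_1\cdots N_d$.

Now add two new one-site states. Give probability $2^{-1/J}$ to each of the two constant configurations formed from them, and give the remaining probability $\lambda=1-2^{1-1/J}>0$ to the field just constructed. The three components have disjoint supports on every box, so

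$$Z_J=2\,(2^{-1/J})^J+\lambda^J2^dV=1+\lambda^J2^dV. \tag{24}$$

Substituting Eq. (24) into Eq. (1) proves the last result.

(III) *For every dimension $d$ and every $0<J<1$, there is a translation-invariant state on $\mathbb Z^d$, with finitely many states per site, in which every rectangular box of $V$ sites has entropy $S_J=VS_J(1)$, with $S_J(1)>0$.*

This state has a special one-site distribution and is not ergodic. Whether these two restrictions can be removed for $d\ge2$, and whether the state in (II) can be made mixing, is not settled here.

In summary, the multiplication in Eq. (8) keeps all probabilities positive, preserves the distributions of the subsystems, and can be iterated without limit. It makes the entropy of Eq. (1) exactly additive on all blocks of a chain for every $0<J<1$, whereas no coupling can do so for $J>1$. The same construction applies to the Kaniadakis entropy and extends the analogous extensive law of Ref. [3] to any number of subsystems with different indices below one. For identical subsystems, exact additivity is compatible with translation invariance and ergodicity, and for suitable subsystems it holds on all boxes in every dimension.

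**References**

[1] B. Liu and J. Goree, Phys. Rev. Lett. 100, 055003 (2008).

[2] P. Douglas, S. Bergamini, and F. Renzoni, Phys. Rev. Lett. 96, 110601 (2006).

[3] J. Chen, T. Liu, Z. Huang, and G. Su, A statistical theory of complex systems, arXiv preprint (June 2015).

[4] C. Tsallis, J. Stat. Phys. 52, 479 (1988).

[5] C. Tsallis, arXiv:cond-mat/0409631.

[6] Y. Sato and C. Tsallis, arXiv:cond-mat/0411073.

[7] C. Tsallis, M. Gell-Mann, and Y. Sato, Proc. Natl. Acad. Sci. USA 102, 15377 (2005).

[8] J. Ruseckas, arXiv:1408.0088.

[9] F. Caruso and C. Tsallis, Phys. Rev. E 78, 021102 (2008).

[10] C. Vignat, A. Plastino, and A. R. Plastino, arXiv:cond-mat/0512511.

[11] J. A. S. Lima and M. H. Benetti, arXiv:2611.12441.

[12] P. Tempesta, Ann. Phys. 365, 180 (2016).

[13] G. Kaniadakis, Phys. Rev. E 66, 056125 (2002).

[14] Y.-J. Ma, F. Wang, X.-Y. Wu, and K.-Y. Cai, arXiv:2505.12227.

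[15] A. K. Yadav and Y. Y. Shkel, arXiv:2605.09655.

[16] H. Joe, in *Distributions with Fixed Marginals and Related Topics*, IMS Lecture Notes Monogr. Ser. 28, 120 (1996).

[17] T. Bedford and R. M. Cooke, Ann. Statist. 30, 1031 (2002).

[18] J. Cassaigne, Bull. Belg. Math. Soc. 4, 67 (1997).

[19] Z. Daróczy, Inf. Control 16, 36 (1970).

[20] M. Pivato, arXiv:math/0108081.

[21] J. Sherman and W. J. Morrison, Ann. Math. Statist. 21, 124 (1950).

[22] J. Batson, D. A. Spielman, and N. Srivastava, SIAM J. Comput. 41, 1704 (2012).
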